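\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathcal I}
\newcommand{\Poly}{\mathcal P}
\newcommand{\bL}{\mathbf L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bth}{\boldsymbol\theta}
\DeclareMathOperator{\OPT}{OPT}

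\title{Influence Maximization with Myopic Feedback:\\ The Adaptivity Gap Is at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study adaptive influence maximization in the independent cascade model with myopic feedback: after seeding a node, the decision-maker sees only which arcs leaving that node are live. The adaptivity gap of this problem was known to lie between $e/(e-1)$ and $3.164$, and the best polynomial-time guarantee against the adaptive optimum was $0.393$. First, we show that the gap is at most $2$, on every directed graph and under every matroid constraint. Second, we give a polynomial-time non-adaptive algorithm whose approximation factor is arbitrarily close to $1/2$. Third, we settle both questions asymptotically when each node accepts to be a seed with probability at most $\epsilon$: the gap is $e/(e-1)+O(\sqrt\epsilon)$, continuous greedy achieves $1-1/e-O(\sqrt\epsilon)$, and neither constant can be improved. Finally, we show that the gap can exceed $e/(e-1)$ under a partition matroid. The exact gap under a cardinality constraint, when all nodes accept, remains open.
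\end{abstract}

\section{Introduction}\label{sec:intro}

In influence maximization, a firm chooses a few members of a social network as seeds and hopes that they start a large cascade \citep{KKT03}. Seeds are often recruited one at a time, so early outcomes can guide later choices. A cascade, however, takes time to unfold. When the next seed must be chosen, the firm may know only how the direct contacts of the earlier seeds reacted. \citet{GK11} formalized this situation as \emph{myopic feedback}. They observed that it breaks adaptive submodularity, the property behind most guarantees for adaptive greedy policies.

Two questions have guided the work on this model. How much can feedback be worth? How well can an efficient algorithm approximate the best adaptive policy? \citet{PC19} gave the first constant bounds for both, and \citet{DPV21} improved them. Our goal is to go further by adapting an idea that \citet{TCL20} developed for two-sided assortment optimization.

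\subsection{Problem Formulation}\label{sec:formulation}

\paragraph{Diffusion Model.} We are given a directed graph without loops on a set $V$ of $n$ nodes. Each arc $e$ is \emph{live} with a known probability $p_e$, independently of the others. Let $L_v$ be the set of heads of the live arcs leaving $v$, and let $\bL=(L_v)_{v\in V}$. For $T\subseteq V$, let $R(T)$ be the set of nodes reachable from $T$ along live arcs, including $T$ itself. The \emph{spread} $\sigma(T)=\EE|R(T)|$ is monotone and submodular \citep{KKT03}.

\paragraph{Seeding Process.} A \emph{policy} invites nodes one at a time, each at most once. An invited node $v$ accepts with a known probability $a_v\in[0,1]$, independently of everything else. The policy sees the answer. If $v$ accepts, it becomes a \emph{seed} and the policy also sees $L_v$. Nothing else is revealed. The invited set must belong to the family $\I$ of independent sets of a matroid on $V$. The \emph{classical model} is the case in which $a_v=1$ for all $v$ and $\I=\{I:|I|\le k\}$.

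\paragraph{Optimization Problem.} The value of a policy $\pi$ with random seed set $S$ is $\sigma(\pi)=\EE|R(S)|$. Let $\OPT$ be the largest value of a policy. Let $\OPT_N$ be the largest value of a \emph{non-adaptive} policy, that is, one that fixes its invitations in advance. The \emph{adaptivity gap} is the supremum of $\OPT/\OPT_N$ over a class of instances. All approximation factors are measured against $\OPT$, in expectation.

\medskip
\noindent{\bf Notation.} We write $T\sim\bz$ for a set that contains each $v$ independently with probability $z_v$ and is independent of $\bL$. The entrywise product of two vectors is $\ba\circ\by$, and $x(W)=\sum_{v\in W}x_v$. For an event $A$, we write $\EE[X;A]=\EE[X\one_A]$. The matroid is given by an independence oracle, and $\Poly$ is its independent set polytope. We set $a_v=0$ if $\{v\}\notin\I$, and assume that $\bar a=\max_v a_v>0$. Inviting a single node shows that $\OPT\ge\bar a$.

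\subsection{Our Contributions and Results}\label{sec:contributions}

Table~\ref{tab:summary} compares our results with the best bounds known to us.

\begin{table}[htbp]
\centering\small
\caption{Bounds for the independent cascade model with myopic feedback. Approximation factors of this work omit an arbitrarily small loss.}\label{tab:summary}
\begin{tabular}{llccc}
\toprule
 & Setting & Gap at least & Gap at most & Approximation\\
\midrule
\citet{PC19} & classical & $\frac e{e-1}$ & $4$ & $0.158$\\[2pt]
\citet{DPV21} & classical & -- & $3.164$ & $0.393$\\
\midrule
This work & classical & -- & $2$ & $1/2$\\[2pt]
This work & matroid & $1.584$ & $2$ & $1/2$\\[2pt]
This work & matroid, $a_v\le\epsilon$ & $\frac e{e-1}$ & $\frac e{e-1}+O(\sqrt\epsilon)$ & $1-\frac1e-O(\sqrt\epsilon)$\\
\bottomrule
\end{tabular}
\end{table}

Our main result, proved in Section~\ref{sec:general}, needs no assumption on the instance.

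\begin{theorem}\label{thm:general}
Every instance satisfies $\OPT\le2\OPT_N$. Moreover, for every $\gamma\in(0,1)$, a randomized algorithm finds, in time polynomial in the input size and $1/\gamma$, a non-adaptive policy of expected value at least $\frac{1-\gamma}2\OPT$.
\end{theorem}

Combining the gap with a $(1-1/e)$-approximation of $\OPT_N$ would give only $0.316$. Our algorithm instead competes directly with the adaptive optimum. Although it ignores the feedback, its guarantee exceeds the best one known for adaptive algorithms.

In Section~\ref{sec:small}, we turn to markets in which most invitations are declined.

\begin{definition}\label{def:small}
An instance is in the \emph{$\epsilon$-small acceptance regime} if $a_v\le\epsilon$ for all $v\in V$.
\end{definition}

This regime restricts neither the graph nor the arc probabilities, and a node that declines still relays influence. Throughout, we write $\kappa=\sqrt{\epsilon(1+\epsilon)}$.

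\begin{theorem}\label{thm:small}
In the $\epsilon$-small acceptance regime, $\OPT\le(1+\kappa)\frac e{e-1}\OPT_N$. Moreover, for every $\gamma\in(0,1)$, continuous greedy finds, in time polynomial in the input size and $1/\gamma$, a non-adaptive policy of expected value at least $\big(\frac{1-1/e}{1+\kappa}-\gamma\big)\OPT$.
\end{theorem}

Both bounds become optimal as $\epsilon\to0$. This follows from standard constructions, which we give in Appendix~\ref{app:optimal}.

\begin{proposition}\label{prop:optimal}
Fix $\epsilon>0$. In the $\epsilon$-small acceptance regime with a cardinality constraint, the adaptivity gap is at least $e/(e-1)$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time policy achieves a constant factor larger than $1-1/e$ there.
\end{proposition}

For stochastic submodular maximization with independent items, the adaptivity gap under matroid constraints is exactly $e/(e-1)\approx1.582$ \citep{AN16}. In Section~\ref{sec:lower}, we show that this does not carry over to myopic feedback.

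\begin{proposition}\label{prop:lower}
Under partition matroid constraints, the adaptivity gap is larger than $1.584$, even when $a_v=1$ for every node that may be invited.
\end{proposition}

We do not determine the gap of the classical model. We narrow its range from $[e/(e-1),\,3.164]$ to $[e/(e-1),\,2]$. Likewise, the best polynomial-time factor for that model now lies between $1/2$ and the hardness threshold $1-1/e$ of \citet{Fei98}.

\subsection{Related Work}\label{sec:related}

\citet{GK11} conjectured that adaptive greedy achieves a constant factor under myopic feedback. \citet{PC19} proved this with factor $\frac14(1-1/e)$ and placed the gap in $[e/(e-1),4]$. \citet{DPV21} obtained $\frac12(1-1/e)$ for non-adaptive greedy and $1-1/\sqrt e$ for adaptive greedy, and deduced the bound $2e/(e-1)$ on the gap. Both papers study an auxiliary process in which seeds get additional, independent chances to influence their neighbors. We borrow this device. The difference is in the accounting. Those papers pay a constant factor for passing to the auxiliary process and then a second factor for the remaining argument. We show that a single term covers both the additional chances and the marginal gains.

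Under \emph{full-adoption} feedback, the policy sees the whole cascade of each seed. That model has its own literature; see \citet{CP19} and \citet{dAH26}. We make no claims about it. Adaptivity gaps for submodular objectives with independent items were determined by \citet{AN16} for matroids and by \citet{BSZ19} for prefix-closed constraints. Those results do not apply here, because the arcs of a node matter even when it is not selected.

Our algorithmic template comes from \citet{TCL20}, who build on continuous greedy \citep{Von08,CCPV11}. Their study of a small probability regime also suggested Definition~\ref{def:small}. We use the reverse reachable sets of \citet{BBCL14} and the analysis of online gradient ascent by \citet{Zin03}. \citet{HSK17} showed that gradient ascent achieves $1/2$ for continuous submodular maximization; our first algorithm has the same form, but its directions are not gradients. The stopping argument of Section~\ref{sec:small} is in the spirit of the domination inequality of \citet{Len77}.

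\subsection{Warm-up Discussion: Connections with Submodular Optimization}\label{sec:warmup}

Let $F(\bz)=\EE_{T\sim\bz}[\sigma(T)]$ be the multilinear extension of the spread, and let $f(\by)=F(\ba\circ\by)$. Then $f(\by)$ is the value of inviting each node $v$ independently with probability $y_v$. It is the multilinear extension of the value of an invitation set, which is a monotone submodular function. Hence the following applies.

\begin{fact}[\citealp{CCPV11}]\label{fact:round}
Given $\by\in\Poly$, randomized pipage rounding returns in polynomial time a set $I\in\I$ with $\EE[f(\one_I)]\ge f(\by)$. In particular, $f(\by)\le\OPT_N$.
\end{fact}

The \emph{seeding marginals} of a policy are the numbers $x_v=\PP(v\in S)$. Fix an optimal policy and let $y_v^\star$ be the probability that it invites $v$. Then $\by^\star\in\Poly$, and its seeding marginals are $\bx^\star=\ba\circ\by^\star$.

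The usual analysis of continuous greedy would require the inequality
\begin{equation}\label{eq:false}
\sigma(\pi)\le F(\bz)+\langle\bx,\nabla F(\bz)\rangle
\end{equation}
for every policy $\pi$ with seeding marginals $\bx$ and every $\bz$. This inequality is false.

\begin{example}\label{ex:path}
Take the path $1\to2\to3$ with arc probabilities $1$ and $1/2$. For simplicity, count only node $3$ in the spread. A policy seeds node $2$ and, if its arc is not live, also seeds node $3$. Its value is $1$ and $\bx=(0,1,1/2)$. At $\bz=(1,0,0)$ we have $F(\bz)=1/2$, $\partial_2F(\bz)=0$ and $\partial_3F(\bz)=1/2$. The right-hand side of \eqref{eq:false} is $3/4$.
\end{example}

The gradient gives node $2$ no weight because that node is already reached. Yet seeding it reveals useful information.

\subsection{Our Main Algorithmic Approach}\label{sec:approach}

\citet{TCL20} summarize each customer's behavior by marginal choice probabilities, which turns their objective into a multilinear extension. They improve these probabilities by linear steps, weighting each option by its expected contribution to a random backlog, and they finish with a lossless sampling step. We follow the same plan, stated in Algorithm~\ref{alg:meta}. The random set $R(T)$ of nodes already reached plays the role of the backlog.

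\begin{algorithm}[htbp]
\caption{Meta-Algorithm}\label{alg:meta}
\begin{algorithmic}[1]
\State Build $\by\in\Poly$ iteratively, weighting each node by its expected contribution to $R(T)$, where $T\sim\ba\circ\by$.
\State Round $\by$ by Fact~\ref{fact:round} and invite the resulting set.
\end{algorithmic}
\end{algorithm}

What remains is to find a notion of contribution that accounts for feedback. For a node $u$, let $B_u=\{v:u\in R(\{v\})\}$ be the set of nodes that reach $u$. Let $B_u^{-v}$ be the set of nodes that reach $u$ by a live path not containing $v$. Note that $B_u^{-u}=\emptyset$, that $v\notin B_u^{-v}$, and that $B_u^{-v}$ does not depend on $L_v$. For $v\ne u$, we have $v\in B_u$ if and only if $L_v\cap B_u^{-v}\neq\emptyset$. Define the random variable
\[
P_{u,v}=\PP\big(v\in B_u\,\big|\,(L_w)_{w\ne v}\big).
\]
This is the probability that $v$ reaches $u$ if its own arcs are redrawn and all other arcs are kept. In particular, $P_{u,u}=1$. Both of our theorems rest on the next bound.

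\begin{lemma}\label{lem:resample}
Let $\pi$ be a policy with seed set $S$ and seeding marginals $\bx$. For every node $u$ and every function $q$ of $\bL$ with values in $[0,1]$,
\[
\PP\big(u\in R(S)\big)\le\EE[1-q]+\sum_{v\in V}x_v\,\EE[q\,P_{u,v}].
\]
\end{lemma}

\begin{proof}
Run $\pi$ on $\bL$, and draw an independent copy $\bL'$ of $\bL$. Let $L''_v=L_v$ for $v\in S$ and $L''_v=L'_v$ for $v\notin S$. The policy never sees $L_v$ for $v\notin S$. Given its entire run, these sets are therefore still independent and have their original laws. Hence $(S,\bL'')$ has the same law as $(S,\bL)$.

Let $H_u$ be the sure event. For $v\ne u$, let $H_v$ be the event that $L_v$ meets $B_u^{-v}(\bL')$, the set $B_u^{-v}$ computed from $\bL'$. Suppose that $S$ reaches $u$ in $\bL''$, and take a shortest live path from $S$ to $u$. Its first node $v$ is its only node in $S$. So its first arc, if it has one, comes from $L_v$, and all later arcs come from $\bL'$. Thus $H_v$ occurs. It follows that
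\[
\one\{S\text{ reaches }u\text{ in }\bL''\}\le1-q(\bL')+q(\bL')\sum_v\one\{v\in S\}\,\one_{H_v}.
\]
Whether $v\in S$ is decided before $L_v$ is revealed, so this event is independent of $L_v$. Also, $(S,\bL)$ is independent of $\bL'$. Therefore $\PP(v\in S,\,H_v\mid\bL')=x_vP_{u,v}(\bL')$. Taking expectations completes the proof.
\end{proof}

\section{Algorithms and Upper Bounds}\label{sec:algorithms}

\subsection{A Guarantee of $1/2$ for General Instances}\label{sec:general}

We now prove Theorem~\ref{thm:general}. For $\bz\in[0,1]^V$ and $T\sim\bz$, define the \emph{feedback-aware weight} of node $v$ as
\begin{equation}\label{eq:theta}
\theta_v(\bz)=\sum_{u\in V}\EE\big[P_{u,v};\ T\cap B_u=\emptyset\big].
\end{equation}
In words, we compute $R(T)$, redraw the arcs leaving $v$, and count the nodes outside $R(T)$ that $v$ now reaches. In Example~\ref{ex:path}, node $2$ receives weight $1/4$, which is exactly the amount missing from \eqref{eq:false}.

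Algorithm~\ref{alg:ascent} follows these weights. Its Euclidean projection onto $\Poly$ can be computed in polynomial time \citep{Gro91}.

\begin{algorithm}[htbp]
\caption{Feedback-aware Ascent}\label{alg:ascent}
\begin{algorithmic}[1]
\Require An instance and an accuracy $\gamma\in(0,1)$.
\State Set $N=\lceil n^2/\gamma\rceil^2$, $\eta=1/(n\bar a\sqrt N)$ and $\by^1=\mathbf 0$.
\For{$s=1,\dots,N$}
\State Sample $\bL$ and $T\sim\ba\circ\by^s$, and compute $R(T)$.
\For{$v\in V$}
\State In a copy of $\bL$, redraw $L_v$. Let $\tilde R_v$ be the set reached from $v$ in this copy.
\State Set $g_v^s=a_v\,|\tilde R_v\setminus R(T)|$.
\EndFor
\State Let $\by^{s+1}$ be the projection of $\by^s+\eta\bg^s$ onto $\Poly$.
\EndFor
\State Pick $s$ uniformly from $\{1,\dots,N\}$, round $\by^s$ by Fact~\ref{fact:round}, and return the result.
\end{algorithmic}
\end{algorithm}

\subsubsection{Analysis}

The first lemma says that the weights are large enough to pay for any policy.

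\begin{lemma}\label{lem:upper}
Every policy $\pi$ with seeding marginals $\bx$ satisfies $\sigma(\pi)\le F(\bz)+\langle\bx,\bth(\bz)\rangle$ for all $\bz\in[0,1]^V$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:resample} with $q=\PP(T\cap B_u=\emptyset\mid\bL)$, where $T\sim\bz$. Then $\EE[1-q]=\PP(u\in R(T))$. Summing over $u$ gives the claim.
\end{proof}

The second lemma says that the weights are small enough to be paid for by $F$. A similar bound is standard for the gradient. The point is that it survives the addition of the second chances.

\begin{lemma}\label{lem:lower}
For all $\bz\in[0,1]^V$, we have $\langle\bz,\bth(\bz)\rangle\le F(\bz)$.
\end{lemma}

\begin{proof}
Fix $u$, let $T\sim\bz$, and consider the events
\[
E_v=\big\{v\in T\cap B_u\ \text{ and }\ T\cap B_u^{-v}=\emptyset\big\},\qquad v\in V.
\]
The event $\{T\cap B_u^{-v}=\emptyset\}$ contains $\{T\cap B_u=\emptyset\}$. It depends neither on $L_v$ nor on whether $v\in T$. Hence
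\begin{align}
z_v\,\EE[P_{u,v};\,T\cap B_u=\emptyset]&\le z_v\,\EE[P_{u,v};\,T\cap B_u^{-v}=\emptyset]\notag\\
&=z_v\,\PP(v\in B_u,\ T\cap B_u^{-v}=\emptyset)=\PP(E_v).\label{eq:Ev}
\end{align}

We claim that the events $E_v$ are disjoint. Let $v\ne w$ both lie in $T\cap B_u$, and say that the live distance from $w$ to $u$ is at most that from $v$ to $u$. Then a shortest live path from $w$ to $u$ does not contain $v$. So $w\in T\cap B_u^{-v}$, and $E_v$ fails. This proves the claim.

Each $E_v$ implies $u\in R(T)$, so $\sum_v\PP(E_v)\le\PP(u\in R(T))$. Summing \eqref{eq:Ev} over $v$ and $u$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply both lemmas with $\bz=\bx^\star$. Together with Fact~\ref{fact:round}, they give
\[
\OPT\le F(\bx^\star)+\langle\bx^\star,\bth(\bx^\star)\rangle\le2F(\bx^\star)=2f(\by^\star)\le2\OPT_N.
\]

We turn to Algorithm~\ref{alg:ascent}. Let $\bz^s=\ba\circ\by^s$. By \eqref{eq:theta}, we have $\EE[\bg^s\mid\by^s]=\ba\circ\bth(\bz^s)$. The two lemmas then give
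\begin{equation}\label{eq:step}
\EE\big[\langle\bg^s,\by^\star-\by^s\rangle\,\big|\,\by^s\big]=\langle\bx^\star,\bth(\bz^s)\rangle-\langle\bz^s,\bth(\bz^s)\rangle\ge\OPT-2f(\by^s).
\end{equation}
Projection onto $\Poly$ does not increase the distance to $\by^\star\in\Poly$, so
\[
\|\by^{s+1}-\by^\star\|^2\le\|\by^s-\by^\star\|^2-2\eta\langle\bg^s,\by^\star-\by^s\rangle+\eta^2\|\bg^s\|^2.
\]
We have $\|\by^1-\by^\star\|^2\le n$ and $\|\bg^s\|^2\le n^3\bar a^2$. Summing over $s$ yields
\[
\frac1N\sum_{s=1}^N\langle\bg^s,\by^\star-\by^s\rangle\le\frac n{2\eta N}+\frac{\eta n^3\bar a^2}2=\frac{n^2\bar a}{\sqrt N}\le\gamma\OPT.
\]
By \eqref{eq:step}, it follows that $\frac1N\sum_s\EE[f(\by^s)]\ge\frac{1-\gamma}2\OPT$. The rounding step loses nothing in expectation.
\end{proof}

\begin{observation}
Algorithm~\ref{alg:ascent} is not a continuous greedy method. The vector $\bth$ is not the gradient of $F$, and a step along it need not increase $F$. This is why the analysis bounds the average regret and does not track the progress of each step.
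\end{observation}

\subsection{Near-Optimality under Small Acceptance Probabilities}\label{sec:small}

The policy of Example~\ref{ex:path} seeds one particular node with probability one. We now show that this is the only way in which \eqref{eq:false} can fail by much. If no node is seeded with large probability, the ordinary marginal values suffice.

\begin{lemma}\label{lem:diffuse}
Let $\pi$ be a policy whose seeding marginals satisfy $x_v\le\epsilon$ for all $v$. Then, for every $T\subseteq V$,
\[
\sigma(\pi)\le(1+\kappa)\Big(\sigma(T)+\sum_{v\in V}x_v\big(\sigma(T\cup\{v\})-\sigma(T)\big)\Big).
\]
\end{lemma}

This lets us run the meta-algorithm with the true gradient, as in Algorithm~\ref{alg:cg}.

\begin{algorithm}[htbp]
\caption{Continuous Greedy over Invitations}\label{alg:cg}
\begin{algorithmic}[1]
\Require An instance and an accuracy $\gamma\in(0,1)$.
\State Set $\delta=1/\lceil2n^3/\gamma\rceil$ and $\by^0=\mathbf 0$.
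\For{$s=0,\dots,1/\delta-1$}
\State Draw $\lceil4n^4/\gamma^2\rceil$ independent samples of $\bL$ and $T\sim\ba\circ\by^s$.
\State For each $v$, let $g_v^s$ be the sample mean of $a_v\big(|R(T\cup\{v\})|-|R(T\setminus\{v\})|\big)$.
\State Let $\bb^s$ maximize $\langle\bg^s,\bb\rangle$ over $\bb\in\Poly$, and set $\by^{s+1}=\by^s+\delta\bb^s$.
\EndFor
\State Round $\by^{1/\delta}$ by Fact~\ref{fact:round} and return the result.
\end{algorithmic}
\end{algorithm}

Its analysis is routine, and we defer the next proof to Appendix~\ref{app:cg}.

\begin{proposition}\label{prop:cg}
Suppose that $\OPT\le c\,\big(F(\bz)+\langle\bx^\star,\nabla F(\bz)\rangle\big)$ for some $c\ge1$ and all $\bz\in[0,1]^V$. Then the output of Algorithm~\ref{alg:cg} has expected value at least $\big(\frac{1-1/e}c-\gamma\big)\OPT$.
\end{proposition}

\subsubsection{Analysis}

The proof of Lemma~\ref{lem:diffuse} explores $B_u$ backwards from $u$. The mass $x(B_u)$ that the exploration finds determines the marginal values. The mass that it expects to find bounds the value of the policy. When all $x_v$ are small, the two are close.

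\begin{proof}[Proof of Lemma~\ref{lem:diffuse}]
Fix $u$ and write $B=B_u$. Call a set $W\subseteq V$ \emph{light} if $W\cap T=\emptyset$ and $x(W)\le1$. Subsets of light sets are light. Let $A$ be the event that $B$ is light, and put
\[
\alpha=\PP(A^c),\qquad\beta=\EE[x(B);A].
\]
If $T\cap B=\emptyset$ and $B$ is not light, then $x(B)>1$. Hence
\[
\alpha+\beta\le\PP(T\cap B\ne\emptyset)+\sum_vx_v\,\PP(v\in B,\ T\cap B=\emptyset).
\]
Summed over $u$, the right-hand side equals $\sigma(T)+\sum_vx_v(\sigma(T\cup\{v\})-\sigma(T))$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\PP(u\in R(S))\le(1+\kappa)(\alpha+\beta).
\end{equation}

\emph{Step 1: the exploration.} We grow a set $W$, initially empty, by a sequence of tests. The first test succeeds with probability one and adds $u$ to $W$. Each later test examines the first unexamined arc $(v,w)$ with $w\in W$ and $v\notin W$, in a fixed order of the arcs. If the arc is live, the test succeeds and $v$ joins $W$. When no such arc remains, $W=B$.

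Let $v_j$ be the node that test $j$ may add, let $p_j$ be its success probability, and let $\xi_j$ be its success indicator. The earlier tests determine $v_j$ and $p_j$, and $\xi_j$ has conditional mean $p_j$. Define
\[
\Lambda_v=\sum_{j:\,v_j=v}p_j,\qquad\Lambda=\sum_vx_v\Lambda_v.
\]

\emph{Step 2: comparison with the policy.} We claim that, for every $v$,
\begin{equation}\label{eq:compare}
\EE[P_{u,v};A]\le\EE[\Lambda_v;A].
\end{equation}
For $v=u$, both variables equal one. For $v\ne u$, condition on $(L_w)_{w\ne v}$ for the rest of this step, and write $P=P_{u,v}$.

If no arc leaving $v$ were live, the exploration would end with $W=B_u^{-v}$. It would test all arcs from $v$ into $B_u^{-v}$, in some order $e_1,\dots,e_m$. The true exploration agrees with this one until it meets the first live $e_i$, and it tests no arc leaving $v$ afterwards. Therefore
\[
\EE[\Lambda_v]=\sum_{i}p_{e_i}\prod_{h<i}(1-p_{e_h})=P,\qquad\text{and}\qquad\Lambda_v=\sum_ip_{e_i}\ge P\ \text{ whenever }v\notin B.
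\]
The set $B$ takes at most two values. If $v\notin B$, it is $B_u^{-v}$. Otherwise it is the union of $B_u^{-v}$ with the set of nodes that reach $v$, and this union does not depend on $L_v$. Let $q_0$ and $q_1$ be the indicators that these two sets are light. Then $q_0\ge q_1$ and $\one_A=q_1+(q_0-q_1)\one\{v\notin B\}$. Consequently,
\[
\EE[\Lambda_v;A]\ge q_1P+(q_0-q_1)P(1-P)=\EE[P;A].
\]
This proves \eqref{eq:compare}. Lemma~\ref{lem:resample} with $q=\one_A$ now gives
\begin{equation}\label{eq:policy}
\PP(u\in R(S))\le\alpha+\EE[\Lambda;A].
\end{equation}

\emph{Step 3: the martingale.} Let $\tau$ be the first test after which $W$ is not light, or the last test if there is none. This is a bounded stopping time. Set
\[
X=\sum_{j\le\tau}x_{v_j}\xi_j,\qquad M=\sum_{j\le\tau}x_{v_j}(\xi_j-p_j).
\]
On $A$, the exploration runs to its end, so $X=x(B)$ and $M=x(B)-\Lambda$. On $A^c$, the set $W$ was light before test $\tau$, so $X\le1+\epsilon$. The terms of $M$ are martingale differences. Hence $\EE[M]=0$ and
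\[
\EE[M^2]=\EE\sum_{j\le\tau}x_{v_j}^2p_j(1-p_j)\le\epsilon\,\EE\sum_{j\le\tau}x_{v_j}p_j=\epsilon\,\EE[X]\le\epsilon\big(\beta+(1+\epsilon)\alpha\big)\le\kappa^2(\alpha+\beta).
\]
By the Cauchy--Schwarz inequality,
\[
\EE[\Lambda;A]=\beta-\EE[M;A]=\beta+\EE[M;A^c]\le\beta+\sqrt{\alpha\,\EE[M^2]}\le\beta+\kappa(\alpha+\beta).
\]
Substituting this into \eqref{eq:policy} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We have $x_v^\star\le a_v\le\epsilon$, so Lemma~\ref{lem:diffuse} applies to the optimal policy. Average it over $T\sim\bz$, and use that $\EE[\sigma(T\cup\{v\})-\sigma(T)]=(1-z_v)\partial_vF(\bz)\le\partial_vF(\bz)$. This gives the hypothesis of Proposition~\ref{prop:cg} with $c=1+\kappa$, and hence the guarantee of the algorithm. Its output is non-adaptive, so letting $\gamma\to0$ gives the bound on the gap.
\end{proof}

\begin{observation}
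Lemma~\ref{lem:diffuse} restricts only the policy, so it also applies to the classical model. There $\sum_vx_v\le k$. The usual greedy recurrence then shows that the non-adaptive greedy algorithm of \citet{KKT03}, with exact marginal values, obtains a fraction $(1-1/e)/(1+\kappa)$ of the value of any policy that seeds no node with probability above $\epsilon$.
\end{observation}

\section{A Gap Larger than $e/(e-1)$}\label{sec:lower}

Our construction combines two advantages of feedback. The policy stops trying to reach a node as soon as it succeeds, which alone gives a ratio of $e/(e-1)$. It also repairs failed arcs, as in Example~\ref{ex:path}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix small $\eta,\delta>0$, a large integer $N$, and a large multiple $K$ of $5$. Put $\eta'=1-(1-\eta/16)^{16}$ and $m=\lceil(1+\delta)N/\eta'\rceil$. The graph has $N$ identical components. Each contains $m$ \emph{trial nodes}, $16$ \emph{hubs} and $16$ \emph{relays}, and each relay has $K$ private \emph{leaves}. The arcs in a component are the following.
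\begin{itemize}
\item Each trial node has an arc of probability $\eta/16$ to each hub.
\item Hub $i$ has an arc of probability $1$ to every relay $j\ne i$.
\item Each relay has an arc of probability $4/5$ to each of its leaves.
\end{itemize}
The partition matroid allows $m$ trial nodes in total and no hub. In each component, it allows one relay and $K/5$ leaves. Every invited node accepts. We let $K\to\infty$ first, so only the leaves contribute to the limiting ratio.

Consider the following policy. In each component in turn, it seeds trial nodes until it sees a live arc, say to hub $i$. All relays other than $i$ are then reached. It seeds relay $i$, and then up to $K/5$ leaves of that relay whose arcs are not live. This reaches $15\cdot\frac45K+K-o(K)=13K-o(K)$ leaves of the component in expectation. Each trial node succeeds with probability $\eta'$. By the law of large numbers, $m$ trial nodes suffice for all components with probability tending to one as $N\to\infty$.

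Now consider a non-adaptive policy that seeds $\ell$ trial nodes in some component. Every relay of that component is reached from these nodes with probability $b(\ell)=1-(1-\eta/16)^{15\ell}$. At most one relay is seeded. Each seeded leaf adds at most $1-\frac45b(\ell)$ to the spread. The expected number of leaves reached in the component is therefore at most
\[
\tfrac45K\big(15\,b(\ell)+1\big)+\tfrac15K\big(1-\tfrac45b(\ell)\big)=K\big(1+11.84\,b(\ell)\big).
\]
This is increasing and concave in $\ell$, so its average over the components is at most $K(1+11.84\,b(m/N))$. Let $N\to\infty$ and then $\eta,\delta\to0$. Then $b(m/N)\to1-e^{-15/16}<0.6084$, and the gap is at least
\[
\frac{13}{1+11.84\cdot0.6084}>1.584.\qedhere
\]
\end{proof}

\section{Extensions and Further Discussion}\label{sec:extensions}

\paragraph{Correlated Arcs.} The proof of Theorem~\ref{thm:general} uses only that the sets $L_v$ are independent across nodes and can be sampled efficiently. The theorem therefore remains true when the arcs leaving one node are arbitrarily correlated.

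\paragraph{Seeds That Are Hard to Reach.} Suppose that every node $v$ with $a_v>0$ has a live incoming arc with probability at most $\lambda<1$. The event $\{v\in B_u,\ T\cap B_u^{-v}=\emptyset\}$ is independent of the arcs entering $v$. If it occurs and none of those arcs is live, then $v$ reaches $u$ and $T\setminus\{v\}$ does not. As in \eqref{eq:Ev}, this gives $(1-\lambda)\theta_v(\bz)\le\partial_vF(\bz)$. By Lemma~\ref{lem:upper} and Proposition~\ref{prop:cg}, Algorithm~\ref{alg:cg} then achieves $(1-\lambda)(1-1/e)-\gamma$, whatever the acceptance probabilities.

\paragraph{Limits of the Method.} Lemma~\ref{lem:resample} alone cannot bound the value of every policy by $cF(\bx)$ with $c<2$. Take the path $1\to2\to3$ with arc probabilities $1$ and $p$, let $\bx=(1,1,0)$, and count only $u=3$. The best choice of $q$ gives the bound $\EE\min\{1,\sum_vx_vP_{u,v}\}=2p-p^2$, whereas $F(\bx)=p$. The lemma ignores that a seed cannot also serve as a relay with fresh arcs. A sharper analysis would have to use this.

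\section{Conclusion}

We showed that myopic feedback at most doubles the achievable spread, and that an efficient non-adaptive algorithm secures essentially half of the adaptive optimum. When invitations are rarely accepted, we obtained the asymptotically exact answers $e/(e-1)$ and $1-1/e$. Three questions remain: (i) whether the gap of the classical model equals $e/(e-1)$; (ii) what the exact gap is under matroid constraints, where it lies between $1.584$ and $2$; and (iii) whether a polynomial-time policy can achieve $1-1/e$ on all instances.

\appendix

\section{Appendix to Section~\ref{sec:contributions}}\label{app:optimal}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Fix a rational $a\in(0,\epsilon]$ and a small $\delta>0$. In both constructions, every arc has probability one. Certain nodes, called \emph{candidates}, accept with probability $a$, and the other nodes never accept.

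\emph{The gap.} We follow the example of \citet{AN16}. Let the budget be $m=\lceil(1+\delta)N/a\rceil$. There are $N$ hubs. Each has arcs to $K$ private leaves and arcs from $m$ private candidates. An adaptive policy treats the hubs in turn and invites candidates of the current hub until one accepts. It reaches all hubs with probability tending to one as $N\to\infty$. By concavity, a non-adaptive policy reaches at most $N(1-(1-a)^{m/N})$ hubs in expectation. Letting $K\to\infty$, then $N\to\infty$, and then $a,\delta\to0$ gives the ratio $e/(e-1)$.

\emph{Hardness.} \citet{Fei98} showed that, for every $\delta>0$, it is NP-hard to distinguish between two cases for a set system on a universe $U$ and an integer $k$. In the first case, some $k$ sets cover $U$. In the second, any $k$ sets cover at most $(1-1/e+\delta)|U|$ elements. Instances with bounded $k$ can be solved by enumeration, so we may assume that $k$ exceeds any given constant.

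Let the budget be $m=\lceil(1+\delta)k/a\rceil$, and let $K=\lceil m/\delta\rceil$. Create $K$ nodes for each element. For each set, create $m$ candidates with arcs to all nodes of its elements. For large $k$, a binomial variable with parameters $m$ and $a$ lies in $[k,(1+2\delta)k]$ with probability at least $1-\delta$.

In the first case, treat the $k$ sets of the cover in turn, inviting candidates of the current set until one accepts. This has value at least $(1-\delta)K|U|$. In the second case, any policy obtains at most $(1+2\delta)k$ seeds with probability at least $1-\delta$. By submodularity, their sets cover at most $(1+2\delta)(1-1/e+\delta)|U|$ elements. The candidates themselves add at most $m\le\delta K|U|$ to the spread. So every policy has value at most $(1-1/e+O(\delta))K|U|$. For small enough $\delta$, simulating a policy with a constant factor above $1-1/e$ would distinguish the two cases in randomized polynomial time.
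\end{proof}

\section{Appendix to Section~\ref{sec:small}}\label{app:cg}

\begin{proof}[Proof of Proposition~\ref{prop:cg}]
The claim is trivial if $\gamma\ge1/c$, so assume otherwise. Each $\by^s$ is a convex combination of $\mathbf 0$ and points of $\Poly$, so $\by^s\in\Poly$. Since $\nabla f(\by)=\ba\circ\nabla F(\ba\circ\by)$, the hypothesis gives
\[
\langle\by^\star,\nabla f(\by^s)\rangle\ge\OPT/c-f(\by^s).
\]
Each $g_v^s$ is the mean of at least $4n^4/\gamma^2$ independent unbiased estimates of $\partial_vf(\by^s)$, all lying in $[0,n\bar a]$. Hence $\EE\|\bg^s-\nabla f(\by^s)\|_1\le\gamma\bar a/2$. We have $\langle\bg^s,\bb^s-\by^\star\rangle\ge0$, and the entries of $\bb^s-\by^\star$ lie in $[-1,1]$. Therefore
\[
\EE\langle\bb^s,\nabla f(\by^s)\rangle\ge\OPT/c-\EE[f(\by^s)]-\gamma\bar a/2.
\]
All second derivatives of $f$ are at most $n\bar a$ in absolute value. By Taylor's theorem,
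\[
f(\by^{s+1})\ge f(\by^s)+\delta\langle\bb^s,\nabla f(\by^s)\rangle-\delta^2n^3\bar a/2,
\]
and the last term is at most $\delta\gamma\bar a/2$ in absolute value. Put $Q=(1/c-\gamma)\OPT$. Since $\bar a\le\OPT$, we obtain
\[
Q-\EE[f(\by^{s+1})]\le(1-\delta)\big(Q-\EE[f(\by^s)]\big).
\]
Starting from $f(\mathbf 0)=0$, this gives $\EE[f(\by^{1/\delta})]\ge(1-1/e)Q$. Fact~\ref{fact:round} completes the proof.
\end{proof}

\end{document}
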